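# A short proof that sparse oriented graphs are 2-mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald proved that if an oriented graph has maximum average degree less than 7/2, then any two of its 2-dicolourings are joined by single-vertex recolourings. We give a self-contained proof consisting of three short lemmas and a count. Two independent appendices shorten the proofs of their quadratic diameter bound and their PSPACE-completeness theorem.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. *Cycle* always means directed cycle, and an *oriented graph* is a digraph with no cycle of length 2. The *degree* of a vertex is its in-degree plus its out-degree. We write $\mathrm{Mad}(D)$ for the largest average degree of a non-empty subdigraph of $D$.

A *$k$-dicolouring* is a colouring of the vertices with $1,\dots,k$ that has no monochromatic cycle. Two dicolourings are *equivalent* if one can be turned into the other by recolouring one vertex at a time, keeping a dicolouring at every step. A digraph is *$k$-mixing* if its $k$-dicolourings form a single equivalence class.

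Our subject is the main structural theorem of *Digraph redicolouring* [1], which has by far the longest proof in that paper.

**Theorem 1** ([1, Theorem 16]). *If an oriented graph $D$ is not 2-mixing, then $\mathrm{Mad}(D)\ge 7/2$.*

**Previous work.** To my knowledge, 7/2 is the best known bound and the proof in [1] is its only proof. The authors conjecture that 7/2 can be replaced by 4, which would be best possible. We do not settle that conjecture.

Later, Picasarri-Arrieta [6] proved that an oriented graph is 2-mixing if every vertex has in-degree or out-degree at most 1. Nisse, Picasarri-Arrieta and Sau [5] extended several results of [1] to cycle-degeneracy. These results do not imply Theorem 1.

**What is new.** The proof in [1] establishes ten claims about a minimal counterexample. Seven of them lift recolouring sequences from smaller graphs. Three times the proof follows a sequence from a colouring to its complement, and it needs a long case analysis around vertices of degree 4 and 5.

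After discarding sources and sinks, we use minimality only once. Three changes remove the rest of that work.

1. We normalise a pair of inequivalent dicolourings so that monochromatic cycles cannot use vertices of degree 3 outside one local family (Lemma 2). All the structure we need is read from this pair (Lemma 3).
2. We allow two vertices of degree 3 to guard each other, rather than proving that this cannot happen.
3. We distribute charge according to the degree of the guard. The local configurations analysed in [1] then play no role.

Several ingredients come from [1] and are reproved here. Our guards are its "lonely neighbours". Lemma 1 is essentially its Claim 16.3 and the first half of its Claim 16.4. The recolouring in Lemma 3(b) adapts its Claim 16.6, and the amounts 1/2 and 1/4 in the final count are the same. Section 2 assumes no outside result.

## 2. Proof of Theorem 1

In this section there are two colours. To *flip* a vertex is to change its colour.

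If $\mathrm{Mad}(D)<7/2$, then every non-empty subdigraph has a vertex of in-degree or out-degree at most 1, so $D$ can be dicoloured greedily. It therefore suffices to take an oriented graph $D$ that has two inequivalent dicolourings, while no proper induced subdigraph does, and to show that its average degree is at least 7/2.

A source or a sink lies on no cycle, so its colour is irrelevant. By minimality, $D$ has neither.

Call a vertex *low* if its degree is at most 3, and *high* otherwise. A low vertex $u$ has a unique out-neighbour or a unique in-neighbour. Fix such a neighbour $g(u)$ and call it the *guard* of $u$. Every cycle through $u$ uses the arc between $u$ and $g(u)$.

In a colouring, a low vertex is *safe* if its colour differs from that of its guard. We use the following observation throughout.

> No monochromatic cycle contains a safe vertex. In particular, flipping an unsafe low vertex turns a dicolouring into a dicolouring.

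A *wall* at a low vertex $u$ is a pair of inequivalent dicolourings that differ exactly at $u$ and $g(u)$, and in both of which $u$ is safe.

**Lemma 1.** *Let $u$ be low and let $v=g(u)$.*

*(a) There is a wall at $u$.*

*(b) The vertex $u$ has exactly two neighbours other than $v$. In every wall at $u$ they have different colours, and each lies on a cycle whose vertices outside $\{u,v\}$ all have one colour.*

*(c) If $v$ is low, then $g(v)=u$.*

*Proof.* (a) Extend each dicolouring $\gamma$ of $D-u$ to a dicolouring $\gamma^*$ of $D$ by making $u$ safe. Every dicolouring of $D$ is equivalent to some $\gamma^*$, and all dicolourings of $D-u$ are equivalent. So there are $\gamma$ and $\delta$, differing at one vertex, such that $\gamma^*$ and $\delta^*$ are inequivalent. That vertex is $v$, since otherwise $\gamma^*$ and $\delta^*$ would also differ at only one vertex. Thus $(\gamma^*,\delta^*)$ is a wall.

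(b), (c) Take any wall at $u$ and any colour $c$, and give both $u$ and $v$ the colour $c$. The result differs from one member of the wall only at $u$, and from the other only at $v$. So it has a monochromatic cycle $C_c$, and this cycle contains both $u$ and $v$.

By symmetry, suppose that $v$ is the unique out-neighbour of $u$. The cycles $C_1$ and $C_2$ both use the arc $uv$, have length at least 3, and are disjoint outside $\{u,v\}$. They therefore give $u$ two in-neighbours of different colours, which proves (b). They also give $v$ two out-neighbours. If $v$ is low, then $u$ is its only in-neighbour and must be its guard. ∎

Call two distinct low vertices *siblings* if they have the same guard or guard each other. By Lemma 1(c), a low vertex can guard only its own guard. In particular, if $g(u)$ is low, then it is the only sibling of $u$.

A wall at $u$ is *tidy* if every low vertex that is not a sibling of $u$ is safe in both colourings.

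**Lemma 2.** *There is a tidy wall at every low vertex $u$.*

*Proof.* Take a wall at $u$, and let $x\ne u$ be a low vertex that is not a sibling of $u$. By Lemma 1(c), neither $x$ nor $g(x)$ lies in $\{u,g(u)\}$. So $x$ is safe in both colourings or in neither.

In the second case, flip $x$ in both. This gives another wall at $u$, in which $x$ is safe. No safe vertex becomes unsafe, because $x$ can guard only $g(x)$. Repeat until the wall is tidy. ∎

**Lemma 3.**

*(a) Adjacent low vertices are siblings.*

*(b) Every high guard has at least two high neighbours.*

*(c) Let $t$ be a high vertex that is not a guard, and let $u$ be a low neighbour of $t$. Then at least two neighbours of $t$ are high or are siblings of $u$.*

*Proof.* (a) Suppose that $u$ and $x$ are adjacent low vertices that are not siblings. As above, $x$ and $g(x)$ lie outside $\{u,g(u)\}$. In a tidy wall at $u$ they have different colours. Since every cycle through $x$ contains $g(x)$, this contradicts Lemma 1(b).

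(b) Suppose that a high guard $v$ has at most one high neighbour. Let $S$ be the set of vertices guarded by $v$. No vertex of $S$ is a guard, by Lemma 1(c). Take a tidy wall $(\varphi,\psi)$ at a vertex of $S$.

Let $N$ consist of $S$ and the high neighbour of $v$, if there is one. Recolour $S$, in the same way in $\varphi$ and $\psi$, so that the in-neighbours of $v$ in $N$ have one colour and its out-neighbours in $N$ have the other. This is possible because $|N\setminus S|\le1$. Call the resulting colourings $\varphi'$ and $\psi'$.

The neighbours of $v$ outside $N$ are still safe. So no monochromatic cycle passes through $v$, and therefore none meets $S$. Hence $\varphi'$ and $\psi'$ are dicolourings, and they differ only at $v$.

Flipping the unsafe vertices of $S$ one at a time turns $\varphi$ and $\varphi'$ into the same dicolouring. The same holds for $\psi$ and $\psi'$. Thus $\varphi$ and $\psi$ are equivalent, a contradiction.

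(c) Take a tidy wall at $u$ and flip $t$ in both colourings. The two neighbours of $u$ other than $g(u)$ now have the same colour. By Lemma 1(b) the new pair is not a wall, so one of its members has a monochromatic cycle through $t$.

Since $t$ is not a guard, every safe vertex has stayed safe. So each of the two neighbours of $t$ on this cycle is high or is a sibling of $u$. ∎

**The count.** Call a low vertex *needy* if its guard has degree at most 4. A needy vertex has at most one sibling: we noted this above when the guard is low, and it follows from Lemma 3(b) when the guard has degree 4. Low vertices have degree exactly 3 by Lemma 1(b). So, by Lemma 3(a), *every needy vertex has at least two high neighbours.*

Next, *every vertex $t$ of degree 4 has at most two needy neighbours.* If $t$ is a guard, this follows from Lemma 3(b). Otherwise, suppose that $t$ has at least three needy neighbours, and hence at most one high neighbour. Lemma 3(c) then shows that $t$ has a high neighbour, and that each needy neighbour has exactly one sibling, which is also adjacent to $t$. So the sibling relation splits the three low neighbours of $t$ into pairs, which is impossible.

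Give every vertex a charge equal to its degree. Each needy vertex takes 1/4 from each high neighbour, and every other low vertex takes 1/2 from its guard.

- A low vertex ends with at least $3+\frac12=\frac72$.
- A vertex of degree 4 gives only to needy neighbours, so it keeps at least $4-\frac24=\frac72$.
- A vertex of degree $d\ge5$ gives at most $(d-2)/2$ if it is a guard, by Lemma 3(b), and at most $d/4\le(d-2)/2$ otherwise. It keeps at least $\frac d2+1\ge\frac72$.

The total charge is unchanged, so the average degree of $D$ is at least 7/2. This proves Theorem 1. ∎

---

The appendices treat the other two theorems of [1] that have long proofs. They are independent of Section 2. They keep the strategies of [1] and simplify their execution.

## Appendix A. The quadratic diameter bound

The *cycle-degeneracy* [5] of a digraph is the least $d$ for which the vertices can be ordered so that each vertex $v$ has a set $S(v)$ of at most $d$ earlier vertices meeting every cycle whose last vertex is $v$. It is at most the min-degeneracy used in [1], for which $S(v)$ must be the set of earlier in-neighbours or the set of earlier out-neighbours.

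**Theorem 2.** *Let $D$ be a digraph with $n$ vertices and cycle-degeneracy $d$, and let $k\ge\frac32(d+1)$. Any two $k$-dicolourings of $D$ are joined by at most $19n^2$ recolourings.*

An $O(n^2)$ bound is proved in [1, Theorem 10] for min-degeneracy and in [5] for cycle-degeneracy. We use the greedy step of Bousquet and Heinrich [2], the look-ahead argument of Bousquet and Perarnau [3], and the block scheme of [1]. Unlike [1], we need neither list colourings nor the theorems of [2].

Put $a=\lceil k/3\rceil$ and $b=\min(a,n)$. Then
$$d+1\le k-a\le 2a\le k.$$
In this appendix, $v$ is *safe* if its colour does not occur on $S(v)$.

Fix an initial segment $P$ of the order and a dicolouring of $D[P]$, and let $U=V(D)\setminus P$. An *extension* colours $U$ so that all its vertices are safe. Every extension is a dicolouring of $D$, as one sees from the last vertex of a cycle. An extension *avoids* a set of colours if none of them occurs on $U$.

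For a set $A$ of colours, the *$A$-greedy* partial colouring scans $U$ in order. It gives $v$ the least colour of $A$ absent from $S(v)$ if there is one, and otherwise leaves $v$ *blank*. If $v$ is blank, then at most $d-|A|$ vertices of $S(v)$ are blank or have a colour outside $A$.

**Lemma 4.** *Let $A$ and $B$ be sets of $a$ colours.*

*(a) Any two extensions avoiding $A$ are joined by at most $2bn$ recolourings.*

*(b) Some extension avoiding $A$ is joined to some extension avoiding $B$ by at most $n$ recolourings.*

*Proof.* (a) In both extensions, give the non-blank vertices of $U$ their $A$-greedy colours, one at a time. All of $U$ stays safe, because $A$ was unused on $U$.

It remains to move the blank vertices, if any, to their target colours, using only colours outside $A$. Put $e=d-a$, so that $e+1\le b$ and $k-a\ge2e+2$. We insert the blank vertices, in order, into an initially empty recolouring sequence. Each will stay safe and be recoloured at most $e+1$ times.

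When we insert $v$, the sequence recolours vertices of $S(v)$ at most $e(e+1)$ times. Whenever one of them is about to take the colour of $v$, first recolour $v$. Choose a colour outside $A$ that neither occurs on $S(v)$ nor is assigned in the next $e+1$ recolourings in $S(v)$. At most $2e+1$ colours outside $A$ are excluded, so this is possible. It happens at most $e$ times. One more step at the end gives $v$ its target colour.

In total, each vertex is recoloured at most $\max(2,b)\le2b$ times.

(b) Let $C$ be the set of colours outside $A\cup B$, and take the $C$-greedy partial colouring. We have
$$|B\setminus A|=|A\setminus B|=k-a-|C|>d-|C|.$$
So we can complete it greedily to an extension using only $B\setminus A$ on the blank vertices, and to another using only $A\setminus B$. These two palettes are disjoint, so we can pass from one extension to the other one vertex at a time. ∎

Thus, from any extension avoiding $A$, we can reach *some* extension avoiding $B$ in $3bn$ steps, and *any prescribed* one in $5bn$ steps.

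*Proof of Theorem 2.* Start with a dicolouring $\alpha$ and with $P=V(D)$. We shrink $P$ in rounds, maintaining an extension of $\alpha|_P$ that avoids some set of $a$ colours.

Let $T$ consist of the last $\min(a,|P|)$ vertices of $P$. Since $k-d>a$, we can choose distinct colours $c_v\notin\alpha(S(v))$ for $v\in T$. Choose disjoint sets $A$ and $B$ of $a$ colours, with every $c_v$ in $A$.

1. Pass to an extension avoiding $A$.
2. Give each $v\in T$ the colour $c_v$, from last to first. After each step, $v$ and all later vertices are safe, while earlier vertices agree with $\alpha$. So we keep a dicolouring.
3. Keeping the new colouring of $P$ fixed, pass to an extension avoiding $B$. Then move $T$ from $P$ to $U$.

There are $\lceil n/a\rceil$ rounds, and $U$ is empty in the first. So we reach $P=\emptyset$ in at most $n+(n/a)\,6bn\le7n^2$ steps. Do the same for the second dicolouring, and join the two results in at most $5bn\le5n^2$ steps. ∎

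## Appendix B. PSPACE-completeness

The problem *$k$-Dicolouring Path* asks whether two given $k$-dicolourings of a digraph are equivalent.

**Theorem 3.** *For every $k\ge2$, $k$-Dicolouring Path is PSPACE-complete on each of the following classes:*

*(a) digraphs of maximum degree at most $2k+1$, which may be required to be planar if $k\le4$;*

*(b) oriented graphs, which may be required to be planar of maximum degree at most 5 if $k=2$.*

This contains all four parts of [1, Theorem 5], and lowers both of its planar degree bounds by one. We keep the edge gadget, the four-cycle gadget and the frozen cliques of [1]. One four-vertex gadget replaces its two six-vertex gadgets, and one construction handles both oriented cases.

We reduce from the following problem, which Hearn and Demaine [4] proved PSPACE-complete. The input is a simple planar cubic graph $G$ with weighted edges, in which the weights at each vertex are $(2,2,2)$ or $(2,1,1)$. An orientation is *legal* if every vertex has incoming weight at least 2. Given two legal orientations, decide whether one can be turned into the other by reversing one edge at a time, staying legal throughout.

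*Proof.* A recolouring sequence can be guessed step by step in polynomial space, so the problem is in PSPACE by Savitch's theorem [7].

**Encoding orientations.** For each incident vertex $v$ and edge $e$ of $G$, create a *port* $x_{v,e}$ with allowed colours 1 and 2. Colour 1 will mean that $e$ points to $v$. For each vertex $v$, create $z_v$, allowed only colour 2. For each edge $e$, create $a_e$, allowed only colour 1. Order $V(G)$ arbitrarily, and add the following cycles.

- If $v$ has type $(2,2,2)$ and ports $p,q,r$, add $(z_v,p,q,r)$.
- If $v$ has type $(2,1,1)$ and ports $p,q,r$, with $p$ on the edge of weight 2, add $(z_v,p,q)$ and $(z_v,p,r)$. These share the arc $z_vp$.
- For each edge $e=vw$ with $v<w$, add $(a_e,x_{v,e},x_{w,e})$.

The result is an oriented graph. It is planar, because each vertex gadget is outerplanar. Ports have degree at most 5, and the other vertices have degree at most 3.

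A cycle through $a_e$ contains all the vertices of the triangle of $e$. A cycle avoiding every $a_e$ stays in one vertex gadget, because arcs between vertex gadgets follow the order of $V(G)$. So a colouring is a dicolouring exactly when no listed cycle is monochromatic.

The dicolourings that use allowed colours are therefore exactly the legal *partial* orientations of $G$. A recolouring gives one edge a direction or removes its direction.

A legal reversal is simulated by removing the direction of the edge and then giving it the opposite one. Conversely, take a sequence of legal partial orientations between two full orientations, and let each edge keep its most recent direction. This gives a sequence of legal orientations with at most one reversal per step. It remains to enforce the allowed colours.

**Part (a).** For each vertex $x$, add a complete digraph on $k$ new vertices, coloured with all $k$ colours. These vertices can never be recoloured. Join $x$ in both directions to those whose colours are not allowed at $x$.

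Every degree is now at most
$$\max\{5+2(k-2),\ 3+2(k-1),\ 2k\}=2k+1.$$
The underlying graph of each attachment, including $x$, is a proper subgraph of $K_{k+1}$, and so is planar for $k\le4$. Gluing planar graphs at single vertices preserves planarity.

**Part (b).** Let $Q_2$ have vertex set $\mathbb Z_8$ and arcs $i\to i+2$ and $i+1\to i$ (compare [1, Figure 1]). Its underlying graph is the square antiprism, which is planar and 4-regular. Give $0,1,4,5$ colour 1 and $2,3,6,7$ colour 2.

Each colour class induces two disjoint arcs. Any three consecutive vertices form a cycle, so each vertex lies on a triangle whose other two vertices have the opposite colour. Thus no vertex can be recoloured.

For general $k$, form $Q_k$ from $k$ such colour classes by completing every pair of classes to a copy of $Q_2$. This is a dicoloured oriented graph in which no vertex can be recoloured.

To forbid a colour $c$ at $x$, take a new copy of $Q_k$, choose an arc $y\to y'$ of colour $c$ in it, and add $y'\to x\to y$. Every new cycle through $x$ contains $y$ and $y'$, so this forbids exactly the colour $c$.

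The resulting graph is oriented. When $k=2$, only the vertices $z_v$ and $a_e$ receive an attachment, one each. The graph then stays planar and has maximum degree at most 5. ∎
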